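\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rr}{{\bf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Optimal reverse affine isoperimetric inequalities\\ on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal order in the reverse inequalities of Dann, Paouris and Pivovarov for flag affine quermassintegrals and their duals. For flags in $\R^n$ whose largest subspace has dimension $k$, it is $\sqrt{\min\{k,\log(en/k)\}}$. In particular, the dimension-free bound asked for by Dafnis and Paouris is false. We also study the constants. Combined with the recently announced sharp Mahler and slicing inequalities, our estimates show that simplices are extremal up to a factor $1+o(1)$ when $k=o(n)$ and $k/\log n$ tends to $0$ or to $\infty$. They also give the asymptotically best constant in the reverse Urysohn inequality.
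\end{abstract}

\section{Introduction}

The Blaschke--Santal\'o inequality and Petty's projection inequality are the two ends of a family of affine isoperimetric inequalities. The family concerns Lutwak's affine quermassintegrals of a convex body $L\subseteq\R^n$,
\[
\Phi_{[k]}(L)=\Big(\int_{G_{n,k}}|P_FL|^{-n}\,dF\Big)^{-\frac1{kn}},
\]
where $dF$ is the Haar probability measure. Grinberg \cite{Gr} proved that they are invariant under volume-preserving affine maps. Write $\omega_n=|B_2^n|$ and $r_L=(|L|/\omega_n)^{1/n}$. Confirming a conjecture of Lutwak \cite{Lu}, E.~Milman and Yehudayoff \cite{MY} proved that
\begin{equation}\label{MY}
\Phi_{[k]}(L)\ge\Phi_{[k]}(r_LB_2^n)\qquad(1\le k\le n-1),
\end{equation}
with equality exactly for ellipsoids.

Much less is known in the reverse direction. Simplices are extremal for $k=n-1$ \cite{Zh}; for $k=1$ see \cite{LX}. Dafnis and Paouris \cite{DP} asked whether \eqref{MY} can be reversed up to a universal constant, and reversed it up to a factor $C\log n$. Chasapis and Skarmogiannis \cite{CS} answered the question affirmatively for several classes of random polytopes. The best general bound comes from the classical quermassintegrals
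\[
Q_k(L)=\Big(\frac1{\omega_k}\int_{G_{n,k}}|P_FL|\,dF\Big)^{1/k}.
\]
Paouris and Pathak \cite{PP} showed that every $L$ has an affine image $\widetilde L$ with
\begin{equation}\label{PP}
Q_k(\widetilde L)\le C\sqrt{\log(en/k)}\;r_{\widetilde L};
\end{equation}
for $k=1$ see also Bizeul \cite{Bi}. By Jensen's inequality, this reverses \eqref{MY} up to $C\sqrt{\log(en/k)}$. The order in \eqref{PP} is optimal, but that does not decide the affine question. A moment of order $-n$ may be governed by a set of subspaces of measure $e^{-Ckn}$.

\subsection*{The setting of flag manifolds}

Let $\rr=(i_1,\dots,i_r)$ with $0=i_0<i_1<\dots<i_r<i_{r+1}=n$. Let $F^n_\rr$ be the manifold of flags $F_1\subset\dots\subset F_r$ with $\dim F_j=i_j$, equipped with its Haar probability measure. Extending work of Furstenberg and Tzkoni on ellipsoids, Dann, Paouris and Pivovarov \cite{DPP} introduced
\begin{align*}
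\Phi_\rr(L)&=\Big(\int_{F^n_\rr}\prod_{j=1}^r|P_{F_j}L|^{i_{j-1}-i_{j+1}}\,d\xi\Big)^{-\frac1{i_rn}},\\
\Psi_\rr(L)&=\Big(\int_{F^n_\rr}\prod_{j=1}^r|L\cap F_j|^{i_{j+1}-i_{j-1}}\,d\xi\Big)^{\frac1{i_rn}}.
\end{align*}
We work with the ratios
\[
R_\rr(L)=\frac{\Phi_\rr(L)}{\Phi_\rr(r_LB_2^n)},\qquad
S_\rr(L)=\frac{\Psi_\rr(r_LB_2^n)}{\Psi_\rr(L)},
\]
and write $R_{[k]}$ when $\rr=(k)$. By \cite[Theorem 1.1]{DPP}, they are affine and linear invariants, respectively. The main inequalities of that paper \cite[Theorem 1.2]{DPP} are
\begin{equation}\label{DPP}
c\le R_\rr(L)\le C\min\Big\{\sqrt{\tfrac n{i_r}},\log n\Big\},\qquad
1\le S_\rr(L)\le C\min\Big\{\sqrt{\tfrac n{i_r}},\log n\Big\},
\end{equation}
the last one for symmetric $L$.

Throughout, $c,C$ are positive universal constants, $C_\eps$ depends only on $\eps$, and $\simeq$ denotes equality up to universal factors.

\subsection{Main results}

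Our first theorem gives the correct order in \eqref{DPP} for every dimension and every flag. Let $\Delta_n=\conv\{0,e_1,\dots,e_n\}$.

\begin{theorem}\label{thm:order}
Let $k=i_r$ and $\mu_{n,k}=\sqrt{\min\{k,\log(en/k)\}}$. For every convex body $L\subseteq\R^n$,
\begin{equation}\label{order1}
1\le R_\rr(L)\le C\mu_{n,k},
\end{equation}
with equality on the left exactly for ellipsoids. If the centroid of $L$ is the origin, then
\begin{equation}\label{order2}
1\le S_\rr(L)\le C\mu_{n,k}.
\end{equation}
Both upper bounds are optimal for all $n$ and $\rr$:
\begin{equation}\label{order3}
R_\rr(\Delta_n)\simeq R_\rr(B_1^n)\simeq S_\rr(B_\infty^n)\simeq\mu_{n,k}.
\end{equation}
\end{theorem}

The left-hand inequalities come directly from \eqref{MY} and \eqref{DPP}. By \eqref{order3}, the question of Dafnis and Paouris has a negative answer, even for unconditional bodies. Moreover, the chain $R_{[1]}\ge R_{[2]}\ge\cdots$ proposed by Lutwak (see \cite{Lu,MY}) fails by an unbounded factor: $R_{[k]}(\Delta_n)/R_{[1]}(\Delta_n)\simeq\sqrt{\log n}$ for $k=\lceil\log n\rceil$.

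To discuss constants, let $\mathsf M$ and $\mathsf E$ be the least numbers such that, in all dimensions,
\begin{equation}\label{ME}
|K||K^\circ|\ge\frac{(4/\mathsf M)^n}{n!},\qquad
\det\mathrm{Cov}(f)^{1/2}\le(\mathsf E/e)^n\,e^{-\int f\log f}
\end{equation}
for all symmetric convex bodies $K$ and all log-concave probability densities $f$ on $\R^n$. They are finite by the Bourgain--Milman theorem \cite{BM} and the slicing theorem of Klartag and Lehec \cite{KL}, respectively. The recent preprints \cite{O1,O2} assert that $\mathsf M=\mathsf E=1$. None of our proofs uses these preprints; they only supply the values of these two constants.

Below, $o(1)$ denotes a quantity that tends to $0$ as $k/n\to0$, uniformly in all other data.

\begin{theorem}\label{thm:sharp}
Let $k=i_r$ and $\alpha=\frac2k\log\frac nk$. Then
\begin{equation}\label{sharp1}
R_\rr(\Delta_n)\ge(1-o(1))\,\frac{2\pi}{\omega_k^{1/k}}\sqrt{1-e^{-\alpha}},
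\end{equation}
while every convex body $L\subseteq\R^n$ satisfies
\begin{equation}\label{sharp2}
R_\rr(L)\le(1+o(1))\,\frac{2\pi}{\omega_k^{1/k}}\min\{\mathsf M,\ \mathsf E\sqrt\alpha\}.
\end{equation}
\end{theorem}

With $\mathsf M=\mathsf E=1$, it follows that
\[
\max_LR_\rr(L)\sim R_\rr(\Delta_n)\sim
\begin{cases}2\pi\,\omega_k^{-1/k},&k\ll\log n,\\[2pt]
\sqrt{\frac{4\pi}e\log\frac nk},&\log n\ll k\ll n.\end{cases}
\]
For $k\simeq\log n$ the two bounds then differ asymptotically by a factor of at most $(1-1/e)^{-1/2}<1.26$. We have not closed this gap. For $k\simeq n$ we obtain only the order, and we do not prove that simplices are exact maximizers.

The second bound in \eqref{sharp2} comes from the following refinement of \eqref{PP}.

\begin{theorem}\label{thm:Q}
Every convex body $L\subseteq\R^n$ has an affine image $\widetilde L$, depending on $k$, with
\[
Q_k(\widetilde L)\le(1+o(1))\,\mathsf E\,\sqrt{\frac{4\pi}e\log\frac nk}\;r_{\widetilde L}.
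\]
\end{theorem}

With $\mathsf E=1$, this is asymptotically sharp for the simplex for every $k=o(n)$, including the reverse Urysohn inequality $k=1$. To see this, use Alexandrov's inequality $Q_k\ge Q_{k'}$ and \eqref{sharp1} at $k'=\max\{k,\lceil\log^2n\rceil\}$.

In \S\ref{sec:flags} we reduce flags to Grassmannians. In \S\ref{sec:simplex} we treat the simplex by removing its vertices one at a time. The upper bounds are proved in \S\ref{sec:upper}. Their main ingredient is a new position of a convex body, built from the Cheng--Yau potential of the cone over it.

\section{From flags to Grassmannians}\label{sec:flags}

Only the largest subspace of the flag matters.

\begin{proposition}\label{prop:flag}
For every convex body $L$ and $k=i_r$,
\[
1\le R_{[k]}(L)\le R_\rr(L)\le C^{k/n}R_{[k]}(L).
\]
\end{proposition}

\begin{proof}
We use induction on $r$; the case $r=1$ is \eqref{MY}. Let $\rr'=(i_1,\dots,i_{r-1})$ and $i=i_{r-1}$. Integrating first over the flags inside $F=F_r$ (see \cite[Proposition 2.1]{DPP}) gives
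\[
\Phi_\rr(L)^{-kn}=\int_{G_{n,k}}|P_FL|^{i-n}\,\Phi_{\rr'}(P_FL)^{-ik}\,dF,
\]
where $\Phi_{\rr'}$ is computed in $F$. Now $\Phi_{\rr'}(P_FL)^{-ik}$ is a constant multiple of $|P_FL|^{-i}R_{\rr'}(P_FL)^{-ik}$. Dividing by the same formula for $r_LB_2^n$, we obtain
\[
\Big(\frac{R_{[k]}(L)}{R_\rr(L)}\Big)^{kn}
=\frac{\int|P_FL|^{-n}R_{\rr'}(P_FL)^{-ik}\,dF}{\int|P_FL|^{-n}\,dF}.
\]
We have $R_{\rr'}\ge1$ by induction, and $R_{\rr'}\le C\sqrt{k/i}$ by \eqref{DPP}. Since $(C\sqrt{k/i})^{i/k}$ is bounded by a universal constant, the result follows.
\end{proof}

We record two integration formulas. The Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} states that
\begin{equation}\label{BP}
\int_{(\R^n)^k}f=\gamma_{n,k}\int_{G_{n,k}}\int_{F^k}f(y)\,|\det y|^{n-k}\,dy\,dF,
\quad \gamma_{n,k}=\binom nk\prod_{j=1}^k\frac{\omega_{n-k+j}}{\omega_j}.
\end{equation}
For $j\le n/2$ we have $\log\omega_j=-\frac j2\log j+O(j)$ and $\log(\omega_{n-j}/\omega_n)=\frac j2\log n+O(j)$. Hence
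\begin{equation}\label{gamma}
\gamma_{n,k}=\omega_n^k\,k^{k^2/2}\,(n/k)^{O(k^2)}\qquad(k\le n/2).
\end{equation}

Almost every $F\in G_{n,k}$ is the row space of a unique matrix $T=(I_k\,|\,X)$. Writing $y=VT$ in \eqref{BP}, with $V$ a $k\times k$ matrix, gives $\gamma_{n,k}\,dF=\det(TT^t)^{-n/2}dX$. Since $|TL|=\det(TT^t)^{1/2}|P_FL|$,
\begin{equation}\label{chart}
\gamma_{n,k}\int_{G_{n,k}}|P_FL|^{-n}\,dF=\int_{\R^{k\times(n-k)}}|(I_k\,|\,X)L|^{-n}\,dX.
\end{equation}
We will also use that $(n!\,\omega_n^2)^{1/n}\to2\pi$.

\section{The simplex}\label{sec:simplex}

For a convex body $P\subseteq\R^k$ and $\delta\ge0$, consider Werner's illumination body \cite{We}, normalized as
\[
P^\delta=\{x:\ |\conv(P,x)|\le(1+\delta)|P|\}.
\]
It is convex, because $x\mapsto|\conv(P,x)|$ is convex. Let $d_k(\delta)$ be the radius of the ball $(B_2^k)^\delta$. The next lemma follows by a classical symmetrization argument of Rogers--Shephard type.

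\begin{lemma}\label{lem:ill}
$|P^\delta|\le d_k(\delta)^k|P|$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$ and let $\mathrm{St}$ denote Steiner symmetrization along $v$. Let $x_\pm=y+s_\pm v\in P^\delta$ with $y\perp v$. The body $\conv(P,x_+)$ and the reflection of $\conv(P,x_-)$ in $v^\perp$ have the same projection onto $v^\perp$. Take the Minkowski average of their chords parallel to $v$. The resulting set is convex, has volume at most $(1+\delta)|P|$, and contains both $\mathrm{St}\,P$ and $y+\frac12(s_+-s_-)v$. Thus $\mathrm{St}(P^\delta)\subseteq(\mathrm{St}\,P)^\delta$.

Now take successive symmetrals converging to $r_PB_2^k$. By continuity of volume, their illumination bodies eventually lie in any centered ball of radius greater than $d_k(\delta)r_P$.
\end{proof}

Put $f(\ell)=1-e^{-2\ell/k}$. Then $f(\ell)\le2\ell/k$, and $f(\lambda\ell)\ge\lambda f(\ell)$ for $0\le\lambda\le1$.

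\begin{lemma}\label{lem:radius}
We always have $d_k(\delta)\le C\sqrt k(1+\delta)$. If $0<\eps<1/4$ and $0<\delta\le\delta_0(\eps)$, then
\[
d_k(\delta)\le(1+C\eps)f(\log(1/\delta))^{-1/2}.
\]
\end{lemma}

\begin{proof}
Summing the volumes of the cones over the visible part of the sphere shows that $d=d_k(\delta)$ satisfies
\[
\delta=\int_{S^{k-1}}(du_1-1)_+\,d\sigma(u),
\]
where $\sigma$ is the uniform probability measure. The first claim follows from $\int(u_1)_+\,d\sigma\ge c/\sqrt k$.

For the second, let $\ell=\log(1/\delta)$ and $s^2=f((1-\eps)\ell)$. The standard estimate for caps \cite[Lemma 2.1]{Br} gives, for $\delta\le\delta_0(\eps)$,
\[
\sigma\{u_1\ge s\}\ge\frac{c(1-s^2)^{k/2}}{1+s\sqrt k}\ge\frac{c\,\delta^{1-\eps}}{1+\sqrt{2\ell}}>\frac\delta\eps .
\]
Hence $d\le(1+\eps)/s$. Finally, $s^2\ge(1-\eps)f(\ell)$.
\end{proof}

\begin{proposition}\label{prop:simplex}
$R_{[k]}(\Delta_n)\ge(1-o(1))\,2\pi\,\omega_k^{-1/k}\sqrt{f(\log(n/k))}$.
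\end{proposition}

\begin{proof}
For $m\ge k$, let $P_m=\conv\{0,e_1,\dots,e_k,x_{k+1},\dots,x_m\}\subseteq\R^k$ and
\[
I_m=\int_{(\R^k)^{m-k}}|P_m|^{-m}\,dx_{k+1}\cdots dx_m,\qquad I_k=(k!)^k.
\]
By \eqref{chart}, these integrals are finite and
\begin{equation}\label{RI}
R_{[k]}(\Delta_n)^{kn}=\frac{\gamma_{n,k}\,(n!\,\omega_n)^k}{\omega_k^n\,I_n}.
\end{equation}
We bound $I_m/I_{m-1}$ in two ways.

First, for $m>k$ and any convex body $P$, the two lemmas give
\[
\int_{\R^k}|\conv(P,x)|^{-m}dx=|P|^{-m}\int_0^\infty\frac{m\,|P^\delta|}{(1+\delta)^{m+1}}\,d\delta
\le\frac m{m-k}(C\sqrt k)^k|P|^{1-m}.
\]
Since $m/(m-k)\le2^k$, we get
\begin{equation}\label{crude}
I_m\le(C\sqrt k)^kI_{m-1}.
\end{equation}

Second, fix $\eps\in(0,1/4)$ and suppose that $m\ge C_\eps k$. Let $P_m^{(j)}$ be the convex hull obtained by omitting $x_j$. By Carath\'eodory's theorem, each point of $P_m$ lies outside $P_m^{(j)}$ for at most $k+1$ indices $j$. Therefore
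\[
\sum_{j=k+1}^m\Big(1-\frac{|P_m^{(j)}|}{|P_m|}\Big)\le k+1.
\]
Under the probability density $I_m^{-1}|P_m|^{-m}$, the points $x_{k+1},\dots,x_m$ are exchangeable. So $1-|P_{m-1}|/|P_m|$ has mean at most $(k+1)/(m-k)\le4k/m$. By Markov's inequality, $x_m\in P_{m-1}^\delta$ with probability at least $1-\eps$, where $\delta=8k/(\eps m)$. Lemma \ref{lem:ill} now gives
\begin{equation}\label{fine}
(1-\eps)I_m\le\int|P_{m-1}|^{-m}\,|P_{m-1}^\delta|\,dx_{k+1}\cdots dx_{m-1}\le d_k(\delta)^kI_{m-1}.
\end{equation}

Let $\ell=\log(n/k)$ and $C_\eps k\le m\le n$. If $C_\eps$ is large enough, then $\log(1/\delta)\ge(1-\eps)\log(m/k)$ and $\log(m/k)\ge1/\eps$. The latter implies
\[
\ell\le\log(m/k)\,\big(1+\eps\log(n/m)\big)\le\log(m/k)\,(n/m)^\eps.
\]
Thus \eqref{fine} and Lemma \ref{lem:radius} yield
\[
I_m/I_{m-1}\le\big[(1+C\eps)(n/m)^{\eps/2}f(\ell)^{-1/2}\big]^k.
\]
For $m<C_\eps k$, \eqref{crude} gives $I_m/I_{m-1}\le[C\sqrt\ell f(\ell)^{-1/2}]^k$. We multiply these bounds and use $\prod_{m\le n}(n/m)\le e^n$ and $(k!)^kf(\ell)^{k^2/2}\le(2k\ell)^{k^2/2}$. This gives
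\[
I_n\le(1+C\eps)^{kn}\,(C\ell)^{C_\eps k^2}\,k^{k^2/2}\,f(\ell)^{-kn/2}.
\]
By \eqref{RI} and \eqref{gamma},
\[
R_{[k]}(\Delta_n)\ge(1-C\eps)\,(n/k)^{-C_\eps k/n}\,(n!\,\omega_n^2)^{1/n}\,\omega_k^{-1/k}\sqrt{f(\ell)}.
\]
Let $k/n\to0$, and then $\eps\to0$.
\end{proof}

\section{Reverse inequalities}\label{sec:upper}

\subsection{Subspaces of small dimension}

\begin{proposition}\label{prop:small}
For every convex body $L$, $R_{[k]}(L)\le(1+o(1))\,2\pi\,\mathsf M\,\omega_k^{-1/k}$.
\end{proposition}

\begin{proof}
Assume $0\in L$ and let $K=\conv(L\cup-L)$. Rogers and Shephard \cite{RS} proved that $|K|\le2^n|L|$, so $R_{[k]}(L)\le2R_{[k]}(K)$.

If $y_1,\dots,y_k\in K^\circ\cap F$, then $P_FK$ lies in all the slabs $|\ip{\cdot}{y_j}|\le1$. Hence $|\det y|\le2^k/|P_FK|$. Also $|K^\circ\cap F|\le\omega_k^2/|P_FK|$ by the Blaschke--Santal\'o inequality. So \eqref{BP} gives
\[
|K^\circ|^k\le\gamma_{n,k}\,\omega_k^{2k}\,2^{kn}\int_{G_{n,k}}|P_FK|^{-n}\,dF.
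\]
By \eqref{gamma}, $\gamma_{n,k}\omega_k^{2k}\le\omega_n^k(n/k)^{Ck^2}$. Therefore
\[
R_{[k]}(K)\le(n/k)^{Ck/n}\,\frac2{\omega_k^{1/k}}\Big(\frac{\omega_n^2}{|K||K^\circ|}\Big)^{1/n}
\le(1+o(1))\,\frac{\pi\mathsf M}{\omega_k^{1/k}}.\qedhere
\]
\end{proof}

\subsection{The canonical potential of a cone}

Let $\Omega\subseteq\R^N$ be an open convex cone whose closure contains no line, and let $\Omega^*$ be its closed dual cone. We write $\preceq$ for the order on symmetric matrices and $\|\cdot\|$ for the Euclidean or operator norm. We need the following results of Cheng--Yau and Calabi; for this formulation see Fox \cite{Fox} and Hildebrand \cite{Hi}.

\begin{theorem}\label{thm:CY}
There is a unique smooth convex function $U=U_\Omega$ on $\Omega$ which satisfies $\det\nabla^2U=e^{2U}$, tends to $+\infty$ at $\partial\Omega$, and makes $\nabla^2U$ a complete Riemannian metric. It satisfies $U_{S\Omega}(Sx)=U_\Omega(x)-\log|\det S|$ for $S\in GL_N$. The metric $\nabla^2U$ has non-positive Ricci curvature.
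\end{theorem}

In particular, $U(\lambda x)=U(x)-N\log\lambda$. Let $T_{abj}$ be the components of $D^3U(x)$ in a basis that is orthonormal for $\nabla^2U(x)$, and let $T_j$ be the matrix $(T_{abj})_{a,b}$. The Ricci tensor of a Hessian metric is $\frac14\sum_j(T_j^2-(\tr T_j)T_j)$. The equation gives $\tr T_j=2\partial_jU$, and homogeneity gives $\sum_j(\partial_jU)T_j=2I$. So the curvature bound reads
\begin{equation}\label{calabi}
\sum_jT_j^2\preceq4I.
\end{equation}

Thus $U$ is a self-concordant barrier. Put $\|h\|_x^2=\ip{\nabla^2U(x)h}h$. Two standard properties of such barriers \cite[Chapter 2]{NN} are
\begin{equation}\label{dikin}
\|h\|_x\le1\ \Longrightarrow\ x\pm h\in\overline\Omega\ \Longrightarrow\ \|h\|_x\le N.
\end{equation}
The second follows by applying $\|u\|_x\le-\ip{\nabla U(x)}u$, valid for $u\in\overline\Omega$, to $u=x\pm h$.

The next lemma relates $U$ to volume. The link between isotropic constants and Laplace transforms of cones is due to Klartag \cite{Kl}.

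\begin{lemma}\label{lem:compare}
Let $\Lambda(x)=\log\int_{\Omega^*}e^{-\ip xv}dv$. Then $U\le\Lambda+N\log\mathsf E$ on $\Omega$.
\end{lemma}

\begin{proof}
The density $e^{-\ip xv-\Lambda(x)}$ on $\Omega^*$ has covariance $\nabla^2\Lambda(x)$ and entropy $\Lambda(x)+N$. So \eqref{ME} gives $\det\nabla^2\Lambda\le\mathsf E^{2N}e^{2\Lambda}$.

Fix $x_0\in\Omega$, $v_0\in\mathrm{int}\,\Omega^*$ and $s>0$. The map $Sx=x+s\ip{v_0}xx_0$ sends $\overline\Omega\setminus\{0\}$ into $\Omega$, and $U_s=U\circ S+\log\det S$ satisfies $\det\nabla^2U_s=e^{2U_s}$. The function $U_s-\Lambda$ is $0$-homogeneous and tends to $-\infty$ at nonzero boundary points of $\Omega$. Hence it attains its maximum. At that point $\nabla^2U_s\preceq\nabla^2\Lambda$, and taking determinants gives $U_s-\Lambda\le N\log\mathsf E$. Let $s\to0$.
\end{proof}

\subsection{A position adapted to Gaussian noise}

Fix $p\in\Omega$ and $t,\tau\in(0,1)$, and let $g$ be a standard Gaussian vector in $\R^N$. Let $\Theta$ be the Legendre transform of $\tau U+\|\cdot\|^2/2$. It is smooth and strictly convex on $\R^N$, with $1$-Lipschitz gradient. The function $z\mapsto\E\Theta(z+\sqrt tg)-\ip zp$ is strictly convex. It is coercive by Jensen's inequality, because $p\in\Omega$. Let $z$ be its minimizer and put $x=x(g)=\nabla\Theta(z+\sqrt tg)$. Then
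\begin{equation}\label{prox}
x\in\Omega,\qquad x+\tau\nabla U(x)=z+\sqrt t\,g,\qquad\E x=p.
\end{equation}
Define the random matrices
\[
A=\nabla^2U(x),\qquad Y=A^{-1/2},\qquad Z=\log A,\qquad H=(I+\tau A)^{-1}.
\]
The derivative of $g\mapsto x$ is $\sqrt tH$.

At a given $g$ we use an orthonormal eigenbasis $(e_a)$ of $Y$, with eigenvalues $y_a$, and we take $T_{abj}$ in the basis $(y_ae_a)$. From now on $\partial_j$ denotes differentiation in $g$ along $e_j$. Then
\begin{equation}\label{dA}
\partial_jA=\sqrt t\,w_j\,A^{1/2}T_jA^{1/2},\qquad
w_j=\frac{y_j}{y_j^2+\tau}\le\min\Big\{\frac1{y_j},\frac1{2\sqrt\tau}\Big\}.
\end{equation}

\begin{lemma}\label{lem:conc}
We have $\sum_j(\partial_jZ)^2\preceq(t/\tau)I$, and $\E\tr e^{s(Z-\E Z)}\le Ne^{2s^2t/\tau}$ for all $s\in\R$.
\end{lemma}

\begin{proof}
Let $V_u=A^{1/2}(A+u)^{-1}$ and $\mathcal S(B)=\int_0^\infty V_uBV_u\,du$. This map is positive and unital, so $\mathcal S(B)^2\preceq\mathcal S(B^2)$ for symmetric $B$, by Kadison's inequality. Since $\partial_jZ=\sqrt tw_j\mathcal S(T_j)$, the first claim follows from \eqref{calabi} and \eqref{dA}.

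The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} states that, for convex $\varphi$ and an independent copy $g'$ of $g$,
\[
\E\varphi(Z-\E Z)\le\E\varphi\Big(\frac\pi2\sum_jg_j'\partial_jZ\Big).
\]
Apply it to $\varphi(B)=\tr e^{sB}$. Then use the bound $\E\tr e^{\sum g'_jB_j}\le Ne^{\|\sum B_j^2\|/2}$ for fixed symmetric matrices $B_j$ \cite{Tr}.
\end{proof}

By a \emph{position} we mean a pair $(S\Omega,Sp)$ with $S\in GL_N$, for which the above construction is carried out afresh.

\begin{lemma}\label{lem:position}
For every bounded continuous $\chi:(0,\infty)\to\R$ there is a position in which $\E[Z+\chi(Y)]=0$.
\end{lemma}

\begin{proof}
We first show that, in every position,
\begin{equation}\label{apriori}
\|Z-\log\nabla^2U(p)\|\le C(N,\tau)(1+\|g\|).
\end{equation}
Write $u\le v$ if $v-u\in\overline\Omega$, and put $d=\|g\|/(2\sqrt\tau)$. Along the curve $s\mapsto x(sg)$ we have $\|\dot x\|_x\le d$, so $\pm\dot x\le d\cdot x$ by \eqref{dikin}. Testing against $\Omega^*$ and integrating gives $e^{-d}x(0)\le x(g)\le e^dx(0)$. Taking expectations compares $p$ with $x(0)$. Hence $\lambda^{-1}p\le x(g)\le\lambda p$ with $\lambda=C(N,\tau)e^d$. By \eqref{dikin}, the norms $\|\cdot\|_{x(g)}$ and $\|\cdot\|_p$ agree up to the factor $\lambda N$. Operator monotonicity of the logarithm now gives \eqref{apriori}.

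Start from a position with $\nabla^2U(p)=I$. For symmetric $X$, the position $(e^X\Omega,e^Xp)$ has Hessian $e^{-2X}$ at its base point. By \eqref{apriori}, the map
\[
X\longmapsto X+\tfrac12\E[Z+\chi(Y)],
\]
with the expectation computed in that position, is bounded. It is also continuous. Indeed, the unique minimizer $z$ depends continuously on $X$, and \eqref{apriori} allows dominated convergence. Brouwer's theorem provides a fixed point.
\end{proof}

We need a matrix form of the Gaussian logarithmic Sobolev inequality; see \cite{GJL} for inequalities of this kind. Let $\rho(g)$ be a symmetric matrix-valued $C^1$ function with $\rho\succeq I$, such that $\rho$ and its derivative are bounded. With $\bar\rho=\E\rho$,
\begin{equation}\label{LSI}
\E\tr\rho\log\rho-\tr\bar\rho\log\bar\rho\le\frac12\,\E\sum_j\tr(\partial_j\rho\ \partial_j\log\rho).
\end{equation}
We recall the proof. The function $\mathcal I(\rho,B)=\int_0^\infty\tr[B(\rho+u)^{-1}B(\rho+u)^{-1}]\,du$ is jointly convex, by a theorem of Lieb \cite{Li}. For the Ornstein--Uhlenbeck semigroup $\mathcal P_s$, Jensen's inequality therefore gives
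\[
-\frac d{ds}\E\tr(\mathcal P_s\rho)\log(\mathcal P_s\rho)
=\E\sum_j\mathcal I(\mathcal P_s\rho,e^{-s}\mathcal P_s\partial_j\rho)\le e^{-2s}\,\E\sum_j\mathcal I(\rho,\partial_j\rho).
\]
Integrating over $s>0$ yields \eqref{LSI}.

The next proposition is the main step. In a suitable position, the small eigenvalues of $Y$ obey essentially the Gaussian tail bound that holds for the orthant, where $Y=\mathrm{diag}(x_1,\dots,x_N)$.

\begin{proposition}\label{prop:tail}
Let $0<\eps<1/10$, $\tau=\eps^3$, $\beta\ge\beta_0(\eps)$ and $t=(1-\eps)/(2\beta)$. There is a position in which
\[
\E Z\preceq0,\qquad\E\tr Z\ge-2\eps N,\qquad\E\tr e^{\beta(I-Y)_+^2}\le4N.
\]
\end{proposition}

\begin{proof}
Put $\eta=\eps^3\tau/40$, $\kappa=e^{-\eta\beta}$, $\psi(y)=\beta(1-y)_+^2$ and $\rho=e^{\psi(Y)}$. Then $I\preceq\rho\preceq e^\beta I$. Moreover, $\rho$ is a $C^1$ Lipschitz function of $Z$, so \eqref{LSI} applies. By Lemma \ref{lem:position}, we may assume that
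\[
\E Z=-\eps I-\kappa\bar\rho.
\]
Let $V=\tr\bar\rho\ge N$ and $Z_0=Z-\E Z$. It suffices to prove $V\le4N$, since $4\kappa\le\eps$ for large $\beta$.

\smallskip
\emph{Step 1: the entropy of $\bar\rho$.} The matrix $\rho-I\succeq0$ is supported on the positive eigenspaces of $Z$, so $\tr(\rho-I)Z\ge0$. Hence
\[
\E\tr\rho Z_0=\E\tr(\rho-I)Z_0\ge\tr(\bar\rho-I)(\eps I+\kappa\bar\rho)\ge\kappa\tr\bar\rho^2-V.
\]
On the other hand, Young's inequality for traces gives $\tr\rho Z_0\le\tr(\rho\log\rho-\rho)+\tr e^{Z_0}$. By Lemma \ref{lem:conc}, $\E\tr e^{Z_0}\le2N$ for large $\beta$. Thus $\kappa\tr\bar\rho^2\le(\beta+2)V$. By concavity of the logarithm, for large $\beta$,
\begin{equation}\label{step1}
\tr\bar\rho\log\bar\rho\le V\log\frac{\tr\bar\rho^2}V\le2\eta\beta V.
\end{equation}

\emph{Step 2: the Fisher information.} Write $\psi_a=\psi(y_a)$ and $G_a=e^{\psi_a}$. By \eqref{dA} and the divided-difference formula for the derivative of a matrix function,
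\[
\sum_j\tr(\partial_j\rho\ \partial_j\log\rho)=t\sum_{a,b,j}W_{abj}T_{abj}^2,
\]
where
\[
W_{abj}=\frac{(G_a-G_b)(\psi_a-\psi_b)}{(y_a-y_b)^2}\,q^2,\qquad q=\frac{y_ay_bw_j}{y_a+y_b},
\]
with the limiting value when $y_a=y_b$. We claim that, for $\beta\ge\beta_0(\eps)$,
\begin{equation}\label{weight}
W_{abj}\le\frac\beta2(G_a\psi_a+G_b\psi_b)+\eta\beta^2(G_a+G_b+G_j).
\end{equation}
By symmetry assume $y_a\le y_b$. Assume also $y_a<1$, since otherwise $W_{abj}=0$. We have
\[
\psi_a-\psi_b\le2\beta(1-y_a)(y_b-y_a),\quad
G_a-G_b\le(\psi_a-\psi_b)\frac{G_a+G_b}2,\quad q\le\frac{y_a}{2\sqrt\tau}.
\]
Consequently,
\begin{equation}\label{weight2}
W_{abj}\le2\beta\psi_aq^2(G_a+G_b)\le\beta^2y_a^2(1-y_a)^2G_a/\tau.
\end{equation}
Let $\delta>0$ be small, and consider four cases.
\begin{itemize}
\item If $y_a\le\delta$, then $W_{abj}\le\delta^2\beta^2G_a/\tau$.
\item If $y_j\le y_a-\delta^2$, then $G_a\le e^{-\beta\delta^4}G_j$, so $W_{abj}\le e^{-\beta\delta^4}\beta^2G_j/\tau$.
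\item If $y_b\ge y_a+\delta^2$, then the definition gives $W_{abj}\le\beta G_a/(2\tau\delta^2)$.
\item Otherwise $q\le\frac{y_b}{2y_j}\le\frac{1+\delta}{2(1-\delta)}$ and $\psi_a\le\psi_b+2\beta\delta^2$. The first inequality in \eqref{weight2} then gives $W_{abj}\le\frac\beta2(G_a\psi_a+G_b\psi_b)+C\delta\beta^2G_a$.
\end{itemize}
Choosing first $\delta$ and then $\beta_0$ in terms of $\eps$ proves \eqref{weight}.

The tensor $T$ is symmetric. So, by \eqref{calabi}, the sum of $T_{abj}^2$ over any two of its indices is at most $4$. Therefore the right-hand side of \eqref{LSI} is at most
\[
\frac t2\big(4\beta\,\E\tr\rho\log\rho+12\eta\beta^2V\big)\le(1-\eps)\,\E\tr\rho\log\rho+3\eta\beta V.
\]
Together with \eqref{step1}, this gives
\begin{equation}\label{step2}
\E\sum_aG_a\psi_a\le5\eta\beta V/\eps.
\end{equation}

\emph{Step 3: conclusion.} We split $V=\E\sum_aG_a$ into three parts. By \eqref{step2}, the indices with $\psi_a>10\eta\beta/\eps=\eps^2\tau\beta/4$ contribute at most $V/2$. Those with $y_a\ge1$ contribute at most $N$.

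Each remaining index contributes at most $e^{\eps^2\tau\beta/4}$ and corresponds to a positive eigenvalue of $Z$. As $Z\preceq Z_0-\eps I$, their number is at most the number of eigenvalues of $Z_0$ above $\eps$. By Lemma \ref{lem:conc} with $s=\eps\tau/(4t)$, its expectation is at most $Ne^{-\eps^2\tau/(8t)}\le Ne^{-\eps^2\tau\beta/4}$. Hence $V\le V/2+2N$.
\end{proof}

\subsection{Quermassintegrals}

We pass from eigenvalue counts to quermassintegrals by the scheme of Paouris and Pathak \cite{PP}: a martingale comparison, then widths of truncations, then covering numbers. This use of martingale comparison goes back to Eldan--Lehec \cite{EL} and Bizeul--Klartag \cite{BK}.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Fix $\eps\in(0,1/10)$ and let $k/n$ be sufficiently small in terms of $\eps$. Put $N=n+1$ and $\beta=(1+4\eps)\log(n/k)$. Let $\Omega^*$ be the cone over $L\times\{1\}$, let $\Omega$ be the interior of its dual, and let $p=e_N$. Pass to the position of Proposition \ref{prop:tail}. Then
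\[
\widetilde L=\{v\in\Omega^*:\ip vp=1\}
\]
is an affine image of $L$. It lies in a hyperplane, which we identify isometrically with $\R^n$.

\smallskip
\emph{Step 1: volume.} For $v\in\widetilde L$, \eqref{dikin} gives $\|Yv\|\le\ip vx$, and so $\|(\E Y)v\|\le1$. Since $\E Y\succeq I-\E Z/2\succeq I$, we get $\|v\|\le1$. Hence $\|p\|\ge1$ and
\[
e^{\Lambda(p)}=n!\,|\widetilde L|/\|p\|\le n!\,|\widetilde L|.
\]
By \eqref{prox}, both $x$ and $\tau\nabla U(x)$ are $\sqrt t$-Lipschitz functions of $g$. The Cauchy--Schwarz and Gaussian Poincar\'e inequalities give $\E\ip{\nabla U(x)}{x-p}\le tN/\tau\le\eps N$. Also $\E U(x)=\frac12\E\tr Z\ge-\eps N$. By convexity of $U$, it follows that $U(p)\ge-2\eps N$. Lemma \ref{lem:compare} now yields $n!\,|\widetilde L|\ge(\mathsf Ee^{2\eps})^{-N}$. Since $(n!\,\omega_n)^{1/n}\sim\sqrt{2\pi n/e}$,
\begin{equation}\label{vol}
1/r_{\widetilde L}\le(1+C\eps)\,\mathsf E\sqrt{2\pi n/e}.
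\end{equation}

\emph{Step 2: small eigenvalues of $H$.} Put $\nu=Ne^{-(1-\eps)^2\beta}$, so that $\nu\le2k(k/n)^\eps$. Let $m(\sigma)$ be the expected number of eigenvalues of $H$ below $\sigma$. We claim that
\begin{equation}\label{count}
m(\sigma)\le C_\eps\,\nu\sigma^2\qquad(0<\sigma\le1-\eps).
\end{equation}
If $y^2/(y^2+\tau)<\sigma$, then $y^2\le\sigma\eps^2$. In particular $y\le\eps$, so $m(\sigma)\le4\nu$ by Proposition \ref{prop:tail}. This proves \eqref{count} when $\sqrt\sigma\ge e^{-2/\tau-1}$. For smaller $\sigma$, note that the corresponding eigenvalue of $Z$ exceeds $\log(1/\sigma)$, and that $Z\preceq Z-\E Z$. Lemma \ref{lem:conc} with $s=1/t$ gives
\[
m(\sigma)\le N(\sigma e^{2/\tau})^{1/t}\le Ne^{-1/t}\sigma^{1/(2t)}\le\nu\sigma^2.
\]

\emph{Step 3: widths of truncations.} For $v_0\in\widetilde L$ and $d>0$, let $D=\widetilde L\cap(v_0+dB_2^N)$ and
\[
\varphi(u)=\max_{v\in D}\ip{v_0-v}u.
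\]
This function is convex, $1$-homogeneous and $d$-Lipschitz, and $\E\varphi(g)$ is the Gaussian width of $D$. Since $x\in\Omega$, we have $\varphi(x-p)\le\ip{v_0}x$. Thus $\E\varphi(x-p)\le1$.

Write $g=B_1$ for a Brownian motion $(B_s)$. By the Clark--Ocone formula, $x-p=\sqrt t\int_0^1H_s\,dB_s$, where $H_s=\E[H\,|\,B_s]$. Let $H_s'=H_s+(\sigma I-H_s)_+\succeq\sigma I$. Then
\[
\E\varphi(\sigma g)\le\E\varphi\Big(\int_0^1H_s'\,dB_s\Big).
\]
Indeed, $\varphi_s(u)=\E\varphi(u+\sigma B_{1-s})$ is convex in $u$. By It\^o's formula, the process $\varphi_s(\int_0^sH'\,dB)$ has drift $\frac12\tr[\nabla^2\varphi_s\,((H_s')^2-\sigma^2I)]\ge0$.

By Jensen's inequality, $\E\tr(\sigma I-H_s)_+^2\le\E\tr(\sigma I-H)_+^2\le\sigma^2m(\sigma)$. The It\^o isometry therefore gives $\sigma\E\varphi(g)\le t^{-1/2}+d\,\sigma\sqrt{m(\sigma)}$. Let $w(d)$ be the supremum of $\E\varphi(g)$ over $v_0$. By \eqref{count},
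\begin{equation}\label{width}
w(d)\le\frac1{\sigma\sqrt t}+C_\eps\,\sigma\,d\sqrt\nu\qquad(0<\sigma\le1-\eps).
\end{equation}

\emph{Step 4: covering.} Let $\theta=(\nu/k)^{1/4}$, which tends to $0$ with $k/n$. For $j\ge0$, put $d_j=4^j/(\theta\sqrt{tk})$. Taking $\sigma=(1-\eps)2^{-j}$ in \eqref{width}, we get
\[
w(d_j)\le\frac{2^j}{\sqrt t}\Big(\frac1{1-\eps}+C_\eps\theta\Big)\le(1+2\eps)\frac{2^j}{\sqrt t}.
\]
By Sudakov's inequality, for $j\ge1$ each truncation of radius $d_j$ is covered by at most
\[
\exp\big(Cw(d_j)^2/d_{j-1}^2\big)\le\exp(C4^{-j}\theta^2k)
\]
truncations of radius $d_{j-1}$. For large $j$, the truncation of radius $d_j$ is all of $\widetilde L$. Hence $\widetilde L$ is a union of at most $e^{C\theta^2k}$ truncations $D_i$ of radius $d_0$.

Alexandrov's inequality gives $Q_k(D_i)\le Q_1(D_i)\le w(d_0)/\sqrt{n-1}$. Since $|P_F\widetilde L|\le\sum_i|P_FD_i|$, we conclude that
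\[
Q_k(\widetilde L)\le e^{C\theta^2}\frac{1+2\eps}{\sqrt{t(n-1)}}\le(1+C\eps)\sqrt{\frac{2\log(n/k)}n}.
\]
Multiplying by \eqref{vol} completes the proof, as $\eps$ is arbitrary.
\end{proof}

\subsection{Proofs of the inequalities on flag manifolds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Proposition \ref{prop:flag}, we may take $\rr=(k)$. Then \eqref{sharp1} is Proposition \ref{prop:simplex}, and the first bound in \eqref{sharp2} is Proposition \ref{prop:small}. By affine invariance and Jensen's inequality, $R_{[k]}(L)\le Q_k(\widetilde L)/r_{\widetilde L}$. The second bound in \eqref{sharp2} now follows from Theorem \ref{thm:Q}, because $\omega_k^{1/k}\le\sqrt{2\pi e/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The left-hand side of \eqref{order1} and its equality case follow from Proposition \ref{prop:flag}, \eqref{MY} and affine invariance.

Let $c_0>0$ be a small universal constant. For $k\le c_0n$, the right-hand sides of \eqref{sharp1} and \eqref{sharp2} are both of order $\mu_{n,k}$. For $k>c_0n$ we have $\mu_{n,k}\simeq1$ and $1\le R_\rr\le C$, by \eqref{DPP}. This proves \eqref{order1} and $R_\rr(\Delta_n)\simeq\mu_{n,k}$. As $\Delta_n\subseteq B_1^n$ and $r_{B_1^n}=2r_{\Delta_n}$, we also have $R_\rr(B_1^n)\ge R_\rr(\Delta_n)/2$.

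For symmetric $K$, \cite[Proposition 3.2]{DPP} states that $\Phi_\rr(K^\circ)\Psi_\rr(K)\simeq\Phi_\rr(B_2^n)\Psi_\rr(B_2^n)$. Since $r_Kr_{K^\circ}\simeq1$, this means that $S_\rr(K)\simeq R_\rr(K^\circ)$. This completes \eqref{order3} and proves the upper bound in \eqref{order2} for symmetric bodies.

Finally, let $L$ have its centroid at the origin. By V.~Milman and Pajor \cite{MP}, $|L\cap-L|\ge2^{-n}|L|$. Hence $S_\rr(L)\le2S_\rr(L\cap-L)\le C\mu_{n,k}$. The bound $S_\rr(L)\ge1$ is part of \eqref{DPP}.
\end{proof}

\end{document}
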